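\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,amsthm}
\usepackage{hyperref}

\newcommand{\sB}{\mathscr{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\Mod}{\mathcal{M}\mathit{od}/\!_{\mathcal{R}\mathit{ing}}}
\newcommand{\sh}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\ten}{\otimes}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HS}{HS}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{eg}[equation]{Example}

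\title{Every shadow is Hochschild homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shadows on bicategories generalize zeroth Hochschild homology, and the traces they define generalize the Hattori--Stallings trace. We prove a converse. Every small linear bicategory with an additive shadow embeds in the bicategory of rings and bimodules, fully faithfully on 2-cells, in such a way that the shadow becomes exactly $\HH_0$. When direct sums and retracts exist, the embedding also reflects dualizability. Over the rationals the classes of the unit elements can be prescribed arbitrarily, so that every bicategorical trace becomes the Hattori--Stallings trace of a map on a finitely generated projective module. Over the integers this refinement is false.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper determines how general the notion of a shadow is. To explain the question, we recall where the notion comes from. An endomorphism of a finitely generated projective module over a ring $\Lambda$ has a trace in $\HH_0(\Lambda)=\Lambda/[\Lambda,\Lambda]$, defined by Hattori~\cite{hattori} and Stallings~\cite{stallings}. The construction uses only that $\HH_0$ is a functor of bimodules which is invariant under cyclic permutation of tensor factors. Ponto~\cite{ponto} took this property as the definition of a \emph{shadow} on a bicategory, and Ponto and Shulman~\cite{ps} developed the resulting theory of traces and proved its functoriality. Kaledin's trace theories~\cite{kaledin} are a closely related notion.

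The axioms are few, and they have many models that look quite unlike a quotient of a bimodule by commutators. Among them are
\begin{enumerate}
\item symmetric monoidal categories, where the dimension of an object may be negative or irrational;
\item chain complexes and spectra of bimodules, with all the groups of Hochschild homology or topological Hochschild homology~\cite{cp};
\item parametrized spectra, where traces include the Reidemeister trace; and
\item spans and cobordisms.
\end{enumerate}
One therefore expects either that general shadows are wilder than $\HH_0$, or that $\HH_0$ obeys laws which the axioms fail to record. The familiar functors from these examples to bimodules do not decide the matter. Homology, for instance, loses information and fails to preserve tensor products, which is why it cannot be used to compute the Reidemeister trace~\cite[Example~8.6]{ps}.

We show that the axioms describe $\HH_0$ exactly. Given any additive shadow on a small linear bicategory, we construct a ring for each 0-cell and a bimodule for each 1-cell, so that composition becomes tensor product, the 2-cells become precisely the bimodule maps, and the shadow becomes $\HH_0$ (Theorem~\ref{thm:main}). This is an embedding theorem in the manner of Freyd and Mitchell. In the language of representation theory, it says that every categorified class function is a character. It also accounts for the observation in~\cite[Remark~5.4]{ps} that the known shadows all come from symmetric monoidal bicategories with duals: every shadow embeds faithfully in one that does.

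The classical Hattori--Stallings trace involves one more datum, the class of $1$ in $\HH_0(\Lambda)$. Our second result is that over $\bbQ$ these classes can be chosen at will (Theorem~\ref{thm:unit}). Thus, for example, all traces in a $\bbQ$-linear symmetric monoidal category are simultaneously Hattori--Stallings traces over a single ring. Over $\bbZ$, congruences between the traces of powers of a map obstruct this.

Several earlier results are close to ours. The structure theorem of Joyal, Street and Verity~\cite{jsv} shows that abstract traces on monoidal categories come from duals. Beliakova, Putyra and Wehrli~\cite{bpw} and Hess and Rasekh~\cite{hr} construct a universal shadow, and the latter identify its target with the Hochschild homology of the bicategory itself. This classifies the shadows on a bicategory, but does not say which of them are computed by rings. Ponto and Wheeler~\cite{pw} use shadows to attach characters to 2-representations, and we go in the opposite direction. Embeddings of abelian monoidal categories into bimodules, with no reference to shadows, were studied by Ph\`ung H\^o Hai~\cite{hai}. In operator algebras, Fock space constructions have long been used to realize tensor categories by bimodules; see for instance~\cite{gjs}. One step of our construction is an algebraic Fock space construction, the Toeplitz ring of~\cite{pimsner,co}.

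Two limitations should be stated at the outset. The rings we produce are very large, and some such largeness is unavoidable (Remark~\ref{rmk:finite}). Also, we control only $\HH_0$ of these rings. We prove nothing about their higher Hochschild homology, or about homotopy coherent shadows.

In \S\ref{sec:shadows} we recall the definitions and state the two theorems. Section~\ref{sec:graded} treats lax functors into bimodules as graded rings. In \S\ref{sec:toeplitz} we show how to enlarge such a ring so that its elements factor, and in \S\ref{sec:towers} we show that iterating this enlargement produces a full embedding. The shadow is realized in \S\ref{sec:shadowreal} and the unit classes in \S\ref{sec:tracereal}. Section~\ref{sec:examples} contains consequences and examples.

\section{Shadows and traces}\label{sec:shadows}

We use the conventions of~\cite{ps}. Composition of 1-cells is written in diagrammatic order, and we abbreviate $M\odot N$ to $MN$. We write $Mf$ and $fM$ for the whiskerings of a 2-cell $f$, and $U_R$, or just $U$, for a unit 1-cell.

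A bicategory is \textbf{linear} if its hom-categories are enriched in abelian groups and $\odot$ is additive in each variable. It is \textbf{$\bbQ$-linear} if moreover the groups of 2-cells are rational vector spaces. Until \S\ref{sec:examples}, $\sB$ is a small linear bicategory. We may replace $\sB$ by an equivalent strict 2-category with the same 0-cells, transporting the linear structure and any shadow along the equivalence. We therefore assume that $\sB$ is strict.

\begin{defn}[\cite{ponto,ps}]
An \textbf{additive shadow} $G$ on $\sB$ consists of additive functors $G\colon\sB(R,R)\to\Ab$ and natural isomorphisms $\theta_{M,N}\colon G(MN)\to G(NM)$ such that
\[
\theta_{M,U}=\theta_{U,M}=\id,\qquad \theta_{MN,P}=\theta_{N,PM}\circ\theta_{M,NP}.
\]
\end{defn}

\begin{rmk}\label{rmk:theta}
Given a cyclically composable list $M_1,\dots,M_n$, the maps $\theta$ identify the groups $G(M_{k+1}\cdots M_nM_1\cdots M_k)$ for all $k$. By the axioms these identifications compose to one another, and a full rotation is the identity. After its first few appearances we will omit $\theta$ from equations. In each case the two sides lie in the groups belonging to two rotations of one list, and this identification is understood.
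\end{rmk}

The bicategory $\Mod$ of unital rings and bimodules has the shadow
\[
\HH_0(\Lambda;X)=X/\langle \lambda x-x\lambda\rangle,\qquad \theta[x\ten y]=[y\ten x].
\]
A bimodule is right dualizable exactly when it is finitely generated and projective as a right module.

If $M\colon R\to S$ is right dualizable, a 2-cell $f\colon QM\to MP$ has a \textbf{trace} $\tr(f)\colon G(Q)\to G(P)$ \cite[Definition~5.1]{ps}. In $\Mod$, when $Q$ is a unit, the value of $\tr(f)$ on the class $[1]$ is the \textbf{Hattori--Stallings trace} $\HS(f)$. It is the sum of the diagonal entries of a matrix for $f$ \cite[Examples~5.3 and~6.1]{ps}.

\begin{defn}
A \textbf{realization} of $G$ is a strong functor $F\colon\sB\to\Mod$, additive on 2-cells, together with natural isomorphisms
\[
\tau\colon \HH_0\big(F(R);F(M)\big)\xrightarrow{\ \cong\ } G(M)\qquad (M\colon R\to R)
\]
which carry $\theta$ to $\theta$.
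\end{defn}

In other words, a realization is a strong shadow functor which is the identity on $\Ab$. By~\cite[Proposition~8.3]{ps} it preserves dual pairs, and $\tau\circ\tr(Ff)=\tr(f)\circ\tau$.

\begin{thm}\label{thm:main}
Every additive shadow $G$ on a small linear bicategory $\sB$ has a realization $(F,\tau)$ with the following properties.
\begin{enumerate}
\item Every bimodule $F(M)$ is flat as a right module.\label{it:flat}
\item For parallel 1-cells $M$ and $N$, every bimodule map $F(M)\to F(N)$ is the image of a unique 2-cell $M\to N$.\label{it:full}
\item Suppose that the hom-categories of $\sB$ have finite direct sums and that idempotents split in them. Then $M$ is right dualizable if and only if $F(M)$ is finitely generated and projective as a right module.\label{it:dual}
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:unit}
Suppose that $\sB$ is $\bbQ$-linear, and choose any element $e_R\in G(U_R)$ for each 0-cell $R$. Then $G$ has a realization satisfying \eqref{it:flat}--\eqref{it:dual} for which $\tau[1_{F(R)}]=e_R$ for all $R$. Consequently, for every right dualizable $M\colon R\to S$ and every $f\colon M\to MP$,
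\[
\tr(f)(e_R)=\tau\big(\HS(Ff)\big).
\]
\end{thm}

\section{Rings graded by a bicategory}\label{sec:graded}

It is convenient to work first with lax functors, and to think of them as rings. The same point of view is used for tensor categories in~\cite{jp}.

A \textbf{graded group} $X$ is a family of additive functors $\sB(R,S)\to\Ab$, one for each pair of 0-cells. We say that $x\in X(M)$ has \textbf{degree} $M$, and write $f_*x$ for its image under a 2-cell $f$. Each 1-cell $M$ gives a representable graded group $h_M=\sB(M,-)$, which is zero in degrees not parallel to $M$. We write $\iota_M\in h_M(M)$ for the identity.

Graded groups form a cocomplete monoidal category under Day convolution~\cite{day}:
\[
(X\ten Y)(P)=\bigoplus_S\int^{M\in\sB(R,S),\,N\in\sB(S,T)}\sB(MN,P)\ten X(M)\ten Y(N)
\]
for $P\colon R\to T$. The unit is $I=\bigoplus_R h_{U_R}$, and $\ten$ preserves colimits in each variable. A map $X\ten Y\to Z$ is the same as a natural family of bilinear maps $X(M)\times Y(N)\to Z(MN)$, and every element of $X\ten Y$ is a finite sum of elements $f_*(x\ten y)$. By the Yoneda lemma, a map $X\ten h_M\to Z$ is the same as a natural family of maps $X(Q)\to Z(QM)$, its values on the elements $x\ten\iota_M$.

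\begin{defn}
A \textbf{$\sB$-ring} is a monoid $A$ in graded groups. Thus it has natural, associative, bilinear products $A(M)\times A(N)\to A(MN)$, and units $1=1_R\in A(U_R)$.
\begin{enumerate}
\item A \textbf{commutator} is an element $rx-xr$, where $r\in A(U_R)$ and $x\in A(M)$ for some $M\colon R\to R$.
\item A \textbf{$G$-trace} on $A$ is a natural family of homomorphisms $\tau\colon A(M)\to G(M)$, for endo-1-cells $M$, such that $\tau(yx)=\theta_{M,N}\tau(xy)$ for $x\in A(M)$ and $y\in A(N)$ whenever both products are defined.
\item A \textbf{state} on $A$ is a map of graded groups $\ep\colon A\to I$ with $\ep(1_R)=\id_{U_R}$. For $a$ of degree $P\colon R\to R$, its value $\ep(a)$ is a 2-cell $U_R\to P$.
\item A \textbf{split extension} is an inclusion of $\sB$-rings $A\subset A'$ together with an $A$-bimodule map $E\colon A'\to A$ which is the identity on $A$.
\end{enumerate}
\end{defn}

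Split extensions compose, and a state $\ep$ on $A$ extends to the state $\ep E$ on $A'$. If $X$ is an $A$-bimodule, we write $A\ltimes X$ for the $\sB$-ring $A\oplus X$ in which $X^2=0$.

A $\sB$-ring $A$ defines a normal lax functor $\sB\to\Mod$, sending $R$ to the ring $A(U_R)$ and $M$ to the bimodule $A(M)$. Its constraint maps are the multiplications
\begin{equation}\label{eq:mult}
A(M)\ten_{A(U_S)}A(N)\longrightarrow A(MN).
\end{equation}
We call $A$ \textbf{strong} if these are all isomorphisms. Every $G$-trace vanishes on commutators. Hence, to realize $G$, we need a strong $\sB$-ring with a surjective $G$-trace whose kernel is spanned by commutators.

\begin{eg}\label{eg:start}
Let $H=I\ltimes\bigoplus_M h_M$, where the sum is over all 1-cells. The projection $H\to I$ is both a ring map and a state. A 2-cell $f$ with source $M$ is determined by the element $f_*\iota_M$ of $H$.
\end{eg}

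Traces will come from an analogue of the classical fact that the trivial extension of an algebra by its linear dual is symmetric. For $M\colon R\to S$, let $A^\vee(M)$ be the group of families of homomorphisms
\[
\xi\colon A(P)\to G(MP),\qquad\text{natural in } P\colon S\to R.
\]
For $a\in A(N)$ and $b\in A(P)$ of suitable degrees, put
\[
(\xi a)(b)=\xi(ab),\qquad (a\xi)(b)=\theta_{MP,N}\,\xi(ba).
\]
By Remark~\ref{rmk:theta}, this makes $A^\vee$ an $A$-bimodule, with $(a\xi a')(b)=\xi(a'ba)$. We set
\[
\widehat A=A\ltimes A^\vee,\qquad \widehat\tau(a+\xi)=\xi(1).
\]

\begin{lem}\label{lem:hat}
The map $\widehat\tau$ is a $G$-trace on $\widehat A$. If $A$ has a state, then $\widehat\tau$ maps $A^\vee(M)$ onto $G(M)$. A split extension $A\subset A'$ induces an inclusion of $\sB$-rings $\widehat A\subset\widehat{A'}$, given by $a+\xi\mapsto a+\xi E$, which preserves $\widehat\tau$.
\end{lem}

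\begin{proof}
Both $\widehat\tau(\xi a)$ and $\widehat\tau(a\xi)$ equal $\xi(a)$, and $\widehat\tau$ vanishes on $A\cdot A$ and on $A^\vee\cdot A^\vee$. Given $\gamma\in G(M)$, the formula $\xi(a)=G(M\ep(a))(\gamma)$ defines an element of $A^\vee(M)$ with $\xi(1)=\gamma$. Finally, $\xi\mapsto\xi E$ is an injective $A$-bimodule map, because $E$ is a surjective one, and $E(1)=1$.
\end{proof}

The next two lemmas turn the two summands of the kernel of $\widehat\tau$ into commutators.

\begin{lem}\label{lem:weyl}
Every $\sB$-ring $A$ has a split extension in which each element of $A(M)$, for each endo-1-cell $M$, is a commutator.
\end{lem}

\begin{proof}
The Weyl algebra $\bbZ\langle p,q\rangle/(pq-qp-1)$ has basis $q^ip^j$. Tensor $A$ with it degreewise, and let $E$ take the coefficient of $1$. Then $x=p(xq)-(xq)p$ for $x\in A(M)$.
\end{proof}

\begin{lem}\label{lem:t}
Let $A'=A\ltimes(A\ten A)$, where $A$ acts on $A\ten A$ from the outside, and let $E$ be the projection. Put $t=1_R\ten 1_R\in A'(U_R)$. If $M\colon R\to R$ and $\xi\in A^\vee(M)$ satisfies $\xi(1)=0$, then $\xi E=t\nu-\nu t$ for some $\nu\in (A')^\vee(M)$.
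\end{lem}

\begin{proof}
Let $\nu$ be zero on $A$, and on $A\ten A$ let it be the composite of $\xi$ with $\id\ten\ep\colon A\ten A\to A\ten I\cong A$. We have $(t\nu-\nu t)(w)=\nu(wt)-\nu(tw)$. This is zero for $w\in A\ten A$. For $w=a\in A$ it is
\[
\nu(a\ten1)-\nu(1\ten a)=\xi(a)-\xi\big(\ep(a)_*1\big)=\xi(a)-G(M\ep(a))\,\xi(1)=\xi(a).\qedhere
\]
\end{proof}

\section{Toeplitz extensions}\label{sec:toeplitz}

To make~\eqref{eq:mult} invertible, we adjoin an element of degree $M$ by which every element of degree $MN$ can be divided on the left, and we arrange that the division is right linear. We use the Toeplitz ring of a pair of bimodules~\cite{pimsner,co}, formed in graded groups.

Let $A$ be a $\sB$-ring with a state $\ep$. For $M\colon R\to S$, let $Z_M$ be the right $A$-module with $Z_M(N)=A(MN)$ if $N$ has source $S$, and $Z_M(N)=0$ otherwise. There is a bimodule map
\[
\langle-,-\rangle\colon (A\ten h_M)\ten Z_M\to A,\qquad \langle a\ten\iota_M,x\rangle=ax.
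\]
Define $A$-bimodules
\[
Y=\bigoplus_M A\ten h_M\ten A,\qquad Z=\bigoplus_M A\ten Z_M.
\]
Then $Y\ten_AZ$ is the sum of the bimodules $A\ten h_M\ten A\ten Z_{M'}$. Let $\mu\colon Y\ten_AZ\to A$ be zero on the summands with $M\neq M'$. On the others, let it apply $\ep$ to the middle factor $A$ and then apply $\langle-,-\rangle$. This is a bimodule map.

\begin{defn}
The \textbf{Toeplitz extension} of $A$ is
\[
T(A)=\bigoplus_{m,n\ge0}Z^mY^n,
\]
where juxtaposition and powers denote $\ten_A$. Its product concatenates two words and then uses $\mu$ to cancel adjacent pairs $YZ$ until none remain. The map $E\colon T(A)\to A$ is the projection to the summand $m=n=0$.
\end{defn}

Two occurrences of $YZ$ in a word cannot overlap, so their cancellations commute. By induction on length, the result of cancelling a word completely does not depend on the order of cancellation. Hence the product is associative, and $A\subset T(A)$ is a split extension.

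For a 1-cell $M$ and $x\in A(MN)$, regarded as an element of $Z_M(N)$, define
\[
y_M=1\ten\iota_M\ten1\in Y(M),\qquad z_M(x)=1\ten x\in Z(N).
\]
We leave the dependence on $N$ implicit. Let $D_M\colon T(A)\to A\ten h_M$ be the projection to the summand $A\ten h_M\ten A$ of $Y$, followed by $\ep$ on the last factor. It is left $A$-linear. Finally, for a 0-cell $R$ put
\[
u=y_{U_R},\qquad v=z_{U_R}(1_R).
\]
Both have degree $U_R$.

\begin{lem}\label{lem:toeplitz}
For $x,a\in A$ and $w\in T(A)$ of suitable degrees, we have
\begin{gather}
y_M\,z_M(x)=x,\qquad z_M(xa)=z_M(x)\,a,\label{eq:div}\\
u\,a\,v=\ep(a)_*1,\label{eq:uv}\\
D_M(w\,y_M)=E(w)\ten\iota_M,\qquad E\big(w\,z_M(x)\big)=\langle D_M(w),x\rangle.\label{eq:D}
\end{gather}
In particular, $uv=1$.
\end{lem}

\begin{proof}
Equations~\eqref{eq:div} and~\eqref{eq:uv} are instances of the definitions of $Z$ and $\mu$. For~\eqref{eq:D} we may take $w\in Z^mY^n$. Both sides of the first equation vanish unless $(m,n)=(0,0)$, and then $wy_M=w\ten\iota_M\ten 1$. Both sides of the second vanish unless $(m,n)=(0,1)$, and then it is the definition of $\mu$.
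\end{proof}

It is important that the same element $y_M$ also divides the elements of $A^\vee$.

\begin{lem}\label{lem:dualdiv}
The maps $z_M$ extend to additive maps $\widehat A(MN)\to\widehat{T(A)}(N)$ which carry $A^\vee$ into $T(A)^\vee$ and satisfy~\eqref{eq:div} for all $x,a\in\widehat A$.
\end{lem}

\begin{proof}
Let $\xi\in A^\vee(MN)$. There is a unique natural family of homomorphisms $\bar\xi\colon(A\ten h_M)(P)\to G(NP)$ such that
\[
\bar\xi(b\ten\iota_M)=\theta_{M,NQ}\,\xi(b)\qquad\text{for } b\in A(Q).
\]
Define $z_M(\xi)=\bar\xi\circ D_M$. By~\eqref{eq:D},
\[
\big(y_Mz_M(\xi)\big)(w)=\bar\xi\big(D_M(wy_M)\big)=\xi(Ew),
\]
so $y_Mz_M(\xi)$ is the image of $\xi$ in $\widehat{T(A)}$.

It remains to check right linearity on products in which one factor lies in $A^\vee$, since both sides vanish if both factors do. For $a\in A$ and $x\in A(MN)$, left linearity of $D_M$ and~\eqref{eq:D} give
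\[
\big(z_M(\xi)a\big)(w)=\bar\xi\big(aD_M(w)\big),\qquad
\big(z_M(x)\cdot\xi' E\big)(w)=\xi'\big(\langle D_M(w),x\rangle\big),
\]
where $\xi'\in A^\vee$. Both expressions depend naturally on $D_M(w)$. On a generator $b\ten\iota_M$ their values are $\xi(ab)=(\xi a)(b)$ and $\xi'(bx)=(x\xi')(b)$. They are therefore equal to $z_M(\xi a)(w)$ and $z_M(x\xi')(w)$, respectively.
\end{proof}

\begin{lem}\label{lem:strong}
Let a $\sB$-ring $B$ be a directed union of subrings $B_\alpha$. Suppose that for each $\alpha$ and $M$ there are an element $y\in B(M)$ and additive maps $z\colon B_\alpha(MN)\to B(N)$ such that $yz(x)=x$ and $z(xa)=z(x)a$ for $x,a\in B_\alpha$. Then $B$ is strong, and each $B(M)$ is flat as a right module.
\end{lem}

\begin{proof}
The equation $x=yz(x)$ shows that~\eqref{eq:mult} is surjective. Given finitely many $x_i\in B(M)$ and $a_i\in B(N)$, choose $\alpha$ so that they all lie in $B_\alpha$. Each $z(x_i)$ has degree $U_S$, so
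\[
\sum_i x_i\ten a_i=\sum_i y\ten z(x_i)a_i=y\ten z\Big(\sum_i x_ia_i\Big).
\]
Thus~\eqref{eq:mult} is injective. If $N=U_S$ and $\sum x_ia_i=0$, then $x_i=yz(x_i)$ and $\sum z(x_i)a_i=0$. This is the equational criterion for flatness.
\end{proof}

\section{Towers, fullness, and duality}\label{sec:towers}

A countable sequence of Toeplitz extensions is enough to produce a strong ring. We continue up to the first uncountable ordinal $\omega_1$, because this also gives control of module maps.

\begin{defn}\label{def:tower}
A \textbf{tower} is a chain of $\sB$-rings $A_\alpha$, for $\alpha<\omega_1$, with the following structure.
\begin{enumerate}
\item $A_0$ has a state $\ep$ and contains the ring $H$ of Example~\ref{eg:start}.
\item $A_\alpha\subset A_{\alpha+1}$ is the Toeplitz extension $A_\alpha\subset T(A_\alpha)$, followed by a split extension $T(A_\alpha)\subset A_{\alpha+1}$.
\item $A_\alpha=\bigcup_{\beta<\alpha}A_\beta$ when $\alpha$ is a limit ordinal.
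\end{enumerate}
\end{defn}

By composing retractions and passing to unions, we obtain compatible $A_\beta$-bimodule retractions $A_\alpha\to A_\beta$ for all $\beta\le\alpha$. The state used to form $T(A_\alpha)$ is the composite of $A_\alpha\to A_0$ with $\ep$, and we again call it $\ep$.

Fix a tower, and let $A$ be its union. It retracts in the same way onto each $A_\alpha$ and each $T(A_\alpha)$. By Lemma~\ref{lem:strong}, $A$ is strong and each $A(M)$ is right flat. We write $u_\beta,v_\beta\in T(A_\beta)$ for the elements $u,v$ adjoined at stage $\beta$.

The following lemma says that any right module map is given by left multiplication on suitably chosen elements.

\begin{lem}\label{lem:local}
Let $M\colon R\to S$ and $N\colon R'\to S$ be 1-cells, let $X\subset A(M)$ be finite, and let $\phi_1,\dots,\phi_k\colon A(M)\to A(N)$ be right $A(U_S)$-linear. Then there are arbitrarily large $\beta<\omega_1$ with the following property. There exist finitely many elements $a_{ij}\in A_\beta(P_{ij})$ and 2-cells $f_{ij}\colon P_{ij}M\to N$ such that
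\[
\phi_i(v_\beta x)=\sum_j (f_{ij})_*(a_{ij}v_\beta x)\qquad\text{for all $i$ and all $x\in X$.}
\]
\end{lem}

\begin{proof}
Choose $\alpha_0$, as large as we please, with $X\subset A_{\alpha_0}$. Given $\alpha_n$, choose a countable ordinal $\alpha_{n+1}>\alpha_n$ such that $A_{\alpha_{n+1}}$ contains the countably many elements $\phi_i(v_\beta x)$ with $\beta<\alpha_n$ and $x\in X$. Then $\alpha=\sup_n\alpha_n$ is a countable limit ordinal, and both $v_\beta x$ and $\phi_i(v_\beta x)$ lie in $A_\alpha$ for every $\beta<\alpha$.

Use the structure $y_M$, $z_M$, $D_M$, $E$ of $T(A_\alpha)$, and let $E'\colon A\to T(A_\alpha)$ be the retraction. Put
\[
\delta_i=D_M\big(E'\phi_i(y_M)\big)\in (A_\alpha\ten h_M)(N).
\]
Suppose that $x'\in A_\alpha(M)$ and $\phi_i(x')\in A_\alpha(N)$. By right linearity, $\phi_i(x')=\phi_i(y_M)z_M(x')$. Applying $EE'$ and using~\eqref{eq:D}, we get
\[
\phi_i(x')=\langle\delta_i,x'\rangle.
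\]
Write $\delta_i=\sum_j(f_{ij})_*(a_{ij}\ten\iota_M)$. Since $\alpha$ is a limit, the finitely many $a_{ij}$ lie in $A_\beta$ for some $\beta$ with $\alpha_0\le\beta<\alpha$. Now take $x'=v_\beta x$.
\end{proof}

\begin{prop}\label{prop:full}
For $M,N\colon R\to S$, every bimodule map $\phi\colon A(M)\to A(N)$ equals $f_*$ for a unique 2-cell $f\colon M\to N$.
\end{prop}

\begin{proof}
Let $x_0\in A(M)$, and apply Lemma~\ref{lem:local} to $\phi$ and $X=\{\iota_M,x_0\}$. For $x\in X$, left linearity of $\phi$ and~\eqref{eq:uv} give
\[
\phi(x)=u_\beta\,\phi(v_\beta x)=\sum_j(f_j)_*(u_\beta a_jv_\beta\,x)=f_*x,
\qquad\text{where } f=\sum_j f_j\circ\big(\ep(a_j)M\big).
\]
Since $H\subset A$, the equation $f_*\iota_M=\phi(\iota_M)$ determines $f$. Hence $f$ is unique and does not depend on $x_0$.
\end{proof}

\begin{prop}\label{prop:dual}
Suppose that the hom-categories of $\sB$ have finite direct sums and split idempotents. If $A(M)$ is finitely generated and projective as a right module, then $M\colon R\to S$ is right dualizable.
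\end{prop}

\begin{proof}
Choose a finite dual basis, consisting of $x_i\in A(M)$ and right linear maps $\phi_i\colon A(M)\to A(U_S)$ with $x=\sum_i x_i\phi_i(x)$ for all $x$. Apply Lemma~\ref{lem:local} with $N=U_S$ and $X=\{\iota_M\}$, taking $\beta$ so large that every $x_i$ lies in $A_\beta$. Then
\[
\iota_M=u_\beta v_\beta\iota_M=\sum_i u_\beta x_i\phi_i(v_\beta\iota_M)=\sum_{i,j}(Mf_{ij})_*\big(u_\beta\, x_ia_{ij}\,v_\beta\,\iota_M\big).
\]
Put $\eta_{ij}=\ep(x_ia_{ij})\colon U_R\to MP_{ij}$. By~\eqref{eq:uv}, we conclude that
\[
\id_M=\sum_{i,j}(Mf_{ij})\circ(\eta_{ij}M).
\]
With $P=\bigoplus P_{ij}$, we thus have 2-cells $\eta\colon U_R\to MP$ and $f\colon PM\to U_S$ satisfying the triangle identity $(Mf)\circ(\eta M)=\id_M$.

The other identity is obtained by splitting an idempotent, a standard argument (compare~\cite[Exercise~IV.1.4]{maclane}). Let $e=(fP)\circ(P\eta)\colon P\to P$. The interchange law and the first identity give $(Me)\circ\eta=\eta$, and hence $e^2=(fP)\circ(PMe)\circ(P\eta)=e$. Split $e$ as $s\circ r$, where $r\colon P\to P'$ and $r\circ s=\id$. Put $\eta'=(Mr)\circ\eta$ and $f'=f\circ(sM)$. The two triangle composites for $\eta'$ and $f'$ are
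\[
(Mf)\circ(MeM)\circ(\eta M)=\id_M\qquad\text{and}\qquad r\circ e\circ s=\id_{P'}.\qedhere
\]
\end{proof}

\section{Realization of shadows}\label{sec:shadowreal}

We can now assemble the first theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Construct a tower with $A_0=H$, in which $A_{\alpha+1}$ is obtained from $T(A_\alpha)$ by applying first Lemma~\ref{lem:weyl} and then Lemma~\ref{lem:t}. Let $A$ be its union. Every element of $A$ whose degree is an endo-1-cell is a commutator in $A$. Using Lemma~\ref{lem:hat}, define
\[
F=\bigcup_{\alpha<\omega_1}\widehat{A_\alpha}\ \subset\ \widehat A,
\]
and let $\tau$ be the restriction of $\widehat\tau$. Thus $F=A\ltimes K$, where $K\subset A^\vee$ consists of the elements that factor through one of the retractions $A\to A_\alpha$.

By Lemmas~\ref{lem:dualdiv} and~\ref{lem:strong}, $F$ is strong and satisfies~\eqref{it:flat}. The trace $\tau$ is surjective by Lemma~\ref{lem:hat}. An element of its kernel has the form $a+\xi$, with $a\in A$, $\xi\in A_\alpha^\vee$ and $\xi(1)=0$. We have seen that $a$ is a commutator, and $\xi$ is a commutator in $\widehat{A_{\alpha+1}}$ by Lemma~\ref{lem:t}. Hence $(F,\tau)$ is a realization.

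For~\eqref{it:full}, let $\phi\colon F(M)\to F(N)$ be a bimodule map, where $M,N\colon R\to S$. Its restriction to $A(M)$ has components
\[
\phi_0\colon A(M)\to A(N),\qquad \phi_1\colon A(M)\to K(N)\subset A^\vee(N),
\]
which are maps of $A(U_R)$-$A(U_S)$-bimodules. Proposition~\ref{prop:full} gives $\phi_0=f_*$ for a unique $f$.

We claim that $\phi_1=0$. Let $P\colon S\to R$. Since $A$ is strong and $\phi_1$ is right linear, there is a homomorphism $\lambda\colon A(MP)\to G(NP)$ with $\lambda(xb)=\phi_1(x)(b)$ for $x\in A(M)$ and $b\in A(P)$. For $r\in A(U_R)$, left linearity gives
\[
\lambda(rxb)=\big(r\phi_1(x)\big)(b)=\phi_1(x)(br)=\lambda(xbr).
\]
So $\lambda$ vanishes on commutators, and is therefore zero. This proves the claim. Now $\phi$ and $f_*$ agree on $A(M)$. By Lemma~\ref{lem:dualdiv}, $A(M)$ generates $F(M)$ as a right module, so $\phi=f_*$.

For~\eqref{it:dual}, one direction holds because strong functors preserve dual pairs. For the other, Lemma~\ref{lem:dualdiv} shows that $K(M)=F(M)K(U_S)$, and hence
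\[
A(M)\cong F(M)\ten_{F(U_S)}A(U_S).
\]
If $F(M)$ is finitely generated and projective, then so is $A(M)$, and Proposition~\ref{prop:dual} applies.
\end{proof}

\begin{rmk}
The ring $A$ in this proof does not depend on $G$, and $K$ depends on $G$ functorially. A natural transformation $\kappa\colon G\to G'$ commuting with $\theta$ therefore induces a map of $\sB$-rings $F\to F'$, namely $a+\xi\mapsto a+\kappa\xi$, whose effect on $\HH_0$ is $\kappa$. Thus every comparison between additive shadows is induced by homomorphisms of rings and bimodules.
\end{rmk}

\section{Realization of traces}\label{sec:tracereal}

In the realization just constructed, $\tau[1]=0$. To prescribe this class, we build a tower in which every stage carries a $G$-trace of its own. We must then extend the trace across each step. For the Toeplitz extension this is done by the usual formula for an induced trace; compare~\cite{ln}.

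\begin{lem}\label{lem:toeptrace}
If $A$ has a state, then every $G$-trace $\tau$ on $A$ extends to a $G$-trace $\tau'$ on $T(A)$.
\end{lem}

\begin{proof}
Let $\tau'$ be zero on $Z^mY^n$ for $m\ne n$. For $z\in Z^n$ and $y\in Y^n$, the product $yz$ in $T(A)$ lies in $A$, and we put $\tau'(zy)=\tau(yz)$. This is well defined on $Z^n\ten_AY^n$, since $\tau(yza)=\tau(ayz)$ for $a\in A$. It agrees with $\tau$ when $n=0$.

The elements $w$ such that $\tau'(ww')=\tau'(w'w)$ for all $w'$ are closed under sums, products, and the action of 2-cells. So it suffices to treat $w$ in $A$, $Y$ or $Z$, and $w'=zy$ with $z\in Z^m$ and $y\in Y^n$.
\begin{itemize}
\item If $w\in A$, both sides vanish unless $m=n$, and then both equal $\tau(ywz)$.
\item If $w\in Y$, both sides vanish unless $m=n+1$. Then $wz\in Z^n$ and $yw\in Y^m$, and both equal $\tau(ywz)$.
\item If $w\in Z$, both sides vanish unless $n=m+1$. Then $wz\in Z^n$ and $yw\in Y^m$, and both equal $\tau(ywz)$.\qedhere
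\end{itemize}
\end{proof}

Lemma~\ref{lem:weyl} is no longer available, since the Weyl algebra has no trace that is nonzero on $1$. Over $\bbQ$, however, it has a square-zero extension with such a trace. This reflects the known cyclic 2-cocycle on the Weyl algebra, through Quillen's description of cyclic cocycles as traces on nilpotent extensions~\cite{quillen}. We give a direct proof.

\begin{lem}\label{lem:W}
There is a $\bbQ$-algebra $W$ with elements $p,q$, an ideal $J$, and a linear map $\sigma\colon W\to\bbQ$ such that
\[
J^2=0,\qquad s:=1-(pq-qp)\in J,\qquad \sigma(ab)=\sigma(ba),\qquad\sigma(1)=1.
\]
\end{lem}

\begin{proof}
Let $W=\bbQ\langle p,q\rangle/(s)^2$ and $J=(s)/(s)^2$. The free algebra acts on the space with basis $b_0,\dots,b_{n-1}$ by
\[
pb_k=kb_{k-1},\qquad qb_k=b_{k+1}\quad(k<n-1),\qquad qb_{n-1}=0.
\]
Then $s$ acts as $n$ times the projection onto $b_{n-1}$.

Let $a$ be a word in $p$ and $q$, and let $h\ge0$ be the greatest amount by which the index rises above its starting value while $a$ is applied. There is a polynomial $P_a$, independent of $n$, such that the $k$th diagonal entry of $a$ is $P_a(k)$ for $k\le n-1-h$, and zero for larger $k$. It follows that for every element $a$ of the free algebra, its trace $\tr_n(a)$ and its last diagonal entry $d_n(a)$ are polynomials in $n$ for large $n$.

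Let $\sigma(a)$ be the coefficient of $n$ in the polynomial $\tr_n(a)$. Then $\sigma(ab)=\sigma(ba)$ and $\sigma(1)=1$. Moreover,
\[
\tr_n(asbsc)=n^2\,d_n(b)\,d_n(ca),
\]
so $\sigma$ vanishes on $(s)^2$.
\end{proof}

For the rest of this section $\sB$ is $\bbQ$-linear, so that $G$ and all graded groups take values in rational vector spaces.

\begin{lem}\label{lem:kill}
Let $\tau$ be a $G$-trace on a $\sB$-ring $B$. There are a split extension $B\subset B'$ and a $G$-trace on $B'$ extending $\tau$, such that every $x\in B$ with $\tau(x)=0$ is a sum of two commutators in $B'$.
\end{lem}

\begin{proof}
Let $B_1=B\ten_\bbQ W$, with the $G$-trace $\tau_1=\tau\ten\sigma$. It has the square-zero ideal $L=B\ten_\bbQ J$. Put
\[
C=B_1/L,\qquad C'=C\ltimes(C\ten C),\qquad B_2=B_1\ltimes(C\ten C).
\]
Let $\tau_2$ be the composite of $\tau_1$ with the projection $B_2\to B_1$. The ideal $L$ is the kernel of $B_2\to C'$, and it annihilates $C\ten C$. Since $L^2=0$, we can define
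\[
\lambda\colon L\to (C')^\vee,\qquad \lambda(l)(c)=\tau_2(l\tilde c),
\]
where $\tilde c\in B_2$ is any lift of $c$. Because $\tau_2$ is a trace, $\lambda$ is a map of $B_2$-bimodules.

Now let $B_3=B_2\ltimes(C')^\vee$, with the $G$-trace $\tau_3(b+\xi)=\tau_2(b)+\xi(1)$. The elements $l-\lambda(l)$ form a $B_2$-subbimodule of $B_3$ which is annihilated by $(C')^\vee$ on both sides. Thus they form an ideal, and $\tau_3$ vanishes on it. Let $B'$ be the quotient, with the induced trace.

The ring map $B_3\to C=B\ten_\bbQ(W/J)$ descends to $B'$. Since $W\neq0$ and $J^2=0$, there is a linear form on $W/J$ sending $1$ to $1$. Composing with it gives a $B$-bimodule retraction $B'\to B$. So $B\subset B'$ is a split extension, and the trace extends $\tau$ because $\sigma(1)=1$.

Suppose that $\tau(x)=0$. In $B'$ we have
\[
x=\big(p(xq)-(xq)p\big)+xs,\qquad xs=\lambda(xs).
\]
The element $\lambda(xs)$ vanishes on $C\ten C$, and its value on $1$ is $\tau(x)\sigma(s)=0$. By Lemma~\ref{lem:t}, applied to $C$, it has the form $t\nu-\nu t$ with $t\in C\ten C$ and $\nu\in(C')^\vee$.
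\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unit}]
Let $A_0=\widehat H$, and let $\ep\colon A_0\to I$ be the projection, which is a ring map and a state. The formula $f\mapsto G(f)(e_R)$, for 2-cells $f\colon U_R\to M$, defines a $G$-trace on $I$, because $\theta$ is natural and $\theta_{U,U}=\id$. Hence
\[
\tau(x)=\widehat\tau(x)+G(\ep(x))(e_R)
\]
is a $G$-trace on $A_0$. It satisfies $\tau(1_R)=e_R$, and it is surjective by Lemma~\ref{lem:hat}.

Construct a tower by extending $\tau$ from $A_\alpha$ to $T(A_\alpha)$ with Lemma~\ref{lem:toeptrace}, and then applying Lemma~\ref{lem:kill} to obtain $A_{\alpha+1}$. At limit stages take the union of the traces. The union $F$ of the tower has a surjective $G$-trace whose kernel is spanned by commutators. By Lemma~\ref{lem:strong} it is a realization satisfying~\eqref{it:flat}. Properties~\eqref{it:full} and~\eqref{it:dual} follow from Propositions~\ref{prop:full} and~\ref{prop:dual}. The last assertion is the equation $\tr(f)\circ\tau=\tau\circ\tr(Ff)$ evaluated on $[1]$.
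\end{proof}

\section{Examples of realizations}\label{sec:examples}

We first remove the linearity assumption, at the cost of fullness.

\begin{cor}\label{cor:any}
Let $\sB$ be any small bicategory, with a shadow $\sh{-}$ taking values in a locally small category $\bT$. There is a strong shadow functor $\sB\to\Mod$ which is faithful on 2-cells, and whose component $F_{\mathrm{tr}}\colon\bT\to\Ab$ is faithful on morphisms between the objects $\sh{Q}$.
\end{cor}

\begin{proof}
Put $F_{\mathrm{tr}}(X)=\bigoplus_Q\bbZ[\bT(\sh{Q},X)]$, where $Q$ runs over the endo-1-cells. Let $\bbZ\sB$ be obtained from $\sB$ by taking free abelian groups on the sets of 2-cells. The functors $F_{\mathrm{tr}}\circ\sh{-}$ extend to an additive shadow on $\bbZ\sB$. Apply Theorem~\ref{thm:main} and restrict to $\sB$.
\end{proof}

The bicategory $\Mod$ is symmetric monoidal under $\ten_\bbZ$, each ring is dual to its opposite, and $\HH_0$ is the associated trace of 1-cells. So Corollary~\ref{cor:any} embeds every shadow in one of the kind described in~\cite[Remark~5.4]{ps}.

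It also gives a method of proof. Consider an implication whose hypotheses and conclusion are equations between composites of 2-cells, or between composites of maps of the form $\sh{f}$ and $\theta$. If it holds in $\Mod$, then it holds for every shadow, since we may apply the corollary to a small sub-bicategory containing the data. Hence identities among bicategorical traces can always be checked on elements, using dual bases. This complements the string diagrams of~\cite{ps} and the coherence theorems of~\cite{mp}.

\begin{eg}\label{eg:smc}
Let $\bC$ be a small $\bbQ$-linear symmetric monoidal category with unit $\mathbf 1$. Take $G=\bC(\mathbf 1,-)$, with $\theta$ induced by the symmetry, and $e=\id_{\mathbf 1}$. Theorem~\ref{thm:unit} gives a ring $\Lambda$ and a fully faithful strong monoidal functor $F$ from $\bC$ to $\Lambda$-bimodules. Both the center of $\Lambda$ and $\Lambda/[\Lambda,\Lambda]$ are identified with $\bC(\mathbf 1,\mathbf 1)$, and
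\[
\tr(f)=\HS(Ff)
\]
for every endomorphism $f$ of a dualizable object. An odd line, for instance, becomes an invertible bimodule of Hattori--Stallings rank $-1$.
\end{eg}

\begin{eg}
Let $X$ be a closed smooth manifold. In the homotopy bicategory of parametrized spectra, the sphere spectrum over $X$ is a right dualizable 1-cell from a point to $X$. A map $f\colon X\to X$ induces a twisted endomorphism of it whose trace is the Reidemeister trace of $f$; see~\cite[Example~6.6]{ps} and~\cite{psmult}.

Take any small locally full sub-bicategory containing these 1-cells and the dual, and tensor its groups of 2-cells with $\bbQ$. Let $G=\pi_0\sh{-}\ten\bbQ$, and let $e$ be $1$ at the point and arbitrary elsewhere. Theorem~\ref{thm:unit} gives a ring $\Lambda_X$, a finitely generated projective $\Lambda_X$-module $P_X$, and for each $f$ a bimodule $\Lambda_f$ and a map
\[
P_X\longrightarrow P_X\ten_{\Lambda_X}\Lambda_f.
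\]
The group $\HH_0(\Lambda_X;\Lambda_f)$ is the rational vector space on the Reidemeister classes of $f$, and the Hattori--Stallings trace of this map is the Reidemeister trace. Classically that invariant is an alternating sum of such traces over a chain complex. Here there is one module, supplied by a functor which satisfies the K\"unneth formula for all 1-cells of the sub-bicategory.
\end{eg}

\begin{eg}
Regard a group $\Gamma$ as a bicategory with one 0-cell and only identity 2-cells. A shadow on it with values in $\Ab$ is a family of groups $V_g$ with a conjugation action
\[
\theta_{a,\,a^{-1}g}\colon V_g\to V_{a^{-1}ga},
\]
such that each $g$ acts trivially on $V_g$. The $\HH_0$-character~\cite{pw} of a 2-representation of $\Gamma$ in $\Mod$ is a family of this kind. By Theorem~\ref{thm:main}, applied to the linearization, every such family is a character.
\end{eg}

We end with two limits on possible improvements of Theorem~\ref{thm:unit}.

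\begin{rmk}
The theorem is false without the hypothesis of $\bbQ$-linearity. For any ring $\Lambda$, squaring is a well-defined additive operation on $\HH_0(\Lambda)/2$, and $\HS(g^2)=\HS(g)^2$ there. By~\cite{kl}, the unit of the free linear compact closed category on an endomorphism $f$ has endomorphism ring $\bbZ[c_0,c_1,\dots]$, where $c_n=\tr(f^n)$. Extend scalars along the map to $\bbZ$ sending $c_2$ to $1$ and every other $c_n$ to $0$, and define $G$ and $e$ as in Example~\ref{eg:smc}. A realization with $\tau[1]=e$ would have $\HS(Ff)=0$, while $\HS((Ff)^2)$ would generate $\HH_0(\Lambda)\cong\bbZ$. This is impossible.
\end{rmk}

\begin{rmk}\label{rmk:finite}
Even for very small $\sB$, the rings cannot be taken finite-dimensional. Suppose that $\Lambda$ is a finite-dimensional $\bbQ$-algebra. The trace of the regular representation is a linear form on $\HH_0(\Lambda)$ which sends the rank of a finitely generated projective module to its dimension. No such module has rank $-[1]$. So no finite-dimensional $\Lambda$ serves in Example~\ref{eg:smc} when $\bC$ is the category of finite-dimensional super vector spaces.
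\end{rmk}

\end{document}
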